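\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\def\A{\mathbb{A}}\def\P{\mathbb{P}}\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\Gm{\mathbb{G}_m}\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}\def\cL{\mathcal{L}}\def\cR{\mathcal{R}}\def\cT{\mathcal{T}}
\def\n{\mathfrak{n}}\def\one{\mathbf{1}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
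\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Gr}{Gr}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title{$\A^1$-equivalence of zero cycles on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the log Bloch conjecture for uniruled open threefolds, which include those of log Kodaira dimension $-\infty$. Assuming the standard conjectures, we also prove it for $\Q$-acyclic affine threefolds. It follows that vector bundles on a contractible smooth affine threefold are trivial if the threefold is uniruled, and that the standard conjectures imply the same without uniruledness.
\end{abstract}
\maketitle

\section{Introduction}

For a smooth quasiprojective complex variety $U$, Suslin's homology $h_0(U)$ is the group of zero cycles modulo $\A^1$-equivalence. Its degree zero part maps onto the semiabelian variety $\Alb(U)$, and the torsion is understood.

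\begin{thm}\cite[Theorem 1.1]{SS}\label{thm:SS}
The map $h_0(U)^0\to\Alb(U)$ is bijective on torsion subgroups.
\end{thm}

Zhu \cite{Zhu} showed that a log $2$-form on a surface makes $h_0(U)^0$ infinite-dimensional. He conjectured that otherwise $h_0(U)^0\cong\Alb(U)$, and proved this in log Kodaira dimension $-\infty$. Yin and Zhu \cite{YZ} reduced the conjecture to the projective case, which is the main result of a recent preprint.

\begin{thm}\cite[Corollary 1.2]{OAI}\label{thm:OAI}
If $S$ is a smooth projective surface with $p_g(S)=0$, then $\CH_0(S)^0\cong\Alb(S)$.
\end{thm}

The first open case is therefore that of threefolds.

\begin{conj}[Log Bloch conjecture]\label{conj}
Let $(X,D)$ be a log smooth projective threefold pair with interior $U$. If $h^0(X,\Omega^p_X(\log D))=0$ for $p=2,3$, then $h_0(U)^0\cong\Alb(U)$.
\end{conj}

Our first result says that the boundary causes no new difficulty.

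\begin{thm}\label{thm:A}
Let $(X,D)$ satisfy the hypothesis of Conjecture \ref{conj}. Then $h_0(U)^0\cong\Alb(U)$ if and only if $\CH_0(X)^0\cong\Alb(X)$. Both hold if $X$ is uniruled, and in particular if $\kappa(X,D)=-\infty$.
\end{thm}

The proof, in Section \ref{sec:uniruled}, uses Theorem \ref{thm:OAI} and follows the motivic strategy of \cite{YZ}.

To go beyond uniruled threefolds we use Grothendieck's standard conjecture
\begin{itemize}
\item[(D)] on smooth projective complex varieties, numerically trivial cycles vanish in rational Betti cohomology.
\end{itemize}
It follows from the Lefschetz standard conjecture, hence from the Hodge conjecture. Its statement does not involve rational equivalence.

\begin{thm}\label{thm:B}
Let $U$ be a smooth affine threefold.
\begin{enumerate}
\item Assume {\rm(D)}. If $U$ is $\Q$-acyclic, then $U$ has the rational motive of a point, and $h_0(U)=\Z$.
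\item Assume the Hodge conjecture. If $\Gr^W_4H^3(U,\Q)=0$, then Conjecture \ref{conj} holds for $U$.
\end{enumerate}
\end{thm}

The generalized Serre question asks whether algebraic vector bundles on topologically contractible smooth affine varieties are trivial; see \cite{AO}. In dimension three, Asok and Fasel \cite{AF} reduced it to the vanishing of Chow groups. This vanishing is known for special classes such as the Koras--Russell threefolds.

\begin{corollary}\label{cor:serre}
Let $U$ be a topologically contractible smooth affine threefold. If $U$ is uniruled, or if {\rm(D)} holds, then all algebraic vector bundles on $U$ are trivial.
\end{corollary}

Theorem \ref{thm:B} rests on a form of Kimura's finite-dimensionality \cite{Ki} for affine varieties. For $\sigma\in S_k$, let $\Gamma_\sigma$ be the graph of the corresponding permutation of the factors of $V^k$.

\begin{thm}[Kimura's relation]\label{thm:K}
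Assume {\rm(D)}. Let $V$ be a smooth affine variety of dimension $m\in\{2,3\}$. Then for some $k$,
$$\sum_{\sigma\in S_k}\sgn(\sigma)^{m+1}[\Gamma_\sigma]=0\quad\text{in }\CH_{mk}(V^k\times V^k)_\Q .$$
\end{thm}

The key step is Proposition \ref{prop:acyclic}, which is unconditional. It places a symmetric power of any geometric local system on the line inside a family whose twisted motive vanishes for an elementary reason. That vanishing is modelled on the zeta integrals of Godement and Jacquet \cite{GJ}. The combination of Laumon's sheaf \cite{Lau} with Lafforgue's theorem \cite{Laf} comes from Frenkel, Gaitsgory and Vilonen \cite[Section 10]{FGV}. Twisting by a generic character is an idea of Gabber and Loeser \cite{GL}. The closest earlier result is due to Voisin \cite{Vo}, who derived Bloch-type statements for very general complete intersections from cohomological conjectures by a spreading argument.

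We do not prove Conjecture \ref{conj} in general, and we cannot remove the conjectural hypotheses from Theorems \ref{thm:B} and \ref{thm:K}.

\begin{notation}
Varieties are quasiprojective over $\C$ unless stated otherwise, and boundaries have simple normal crossings. We write $\DM(B)$ for constructible motives over $B$, with the six operations \cite{CD} and the Betti realization \cite{Ay}. Coefficients are $\Lambda=\overline\Q$ in Sections \ref{sec:acyclic} and \ref{sec:kimura}, and $\Q$ in Section \ref{sec:bloch}. For $p:V\to\operatorname{Spec}\C$ and $L\in\DM(V)$, put $h(V,L)=p_*L$ and $h_c(V,L)=p_!L$. We omit $L$ when $L=\one$, and write $\can:h_c\to h$ for the canonical map. For $V$ smooth, $M(V)$ is the dual of $h(V)$, and $h_0(V)_\Q=\Hom(\one,M(V))$.

A Chow motive is \emph{finite-dimensional} if it is the sum of a motive killed by an exterior power and a motive killed by a symmetric power. This class contains the motives of curves and is stable under sums, summands and tensor products. Homologically trivial endomorphisms of such motives are nilpotent \cite{Ki}.
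\end{notation}

\section{Acyclic families}\label{sec:acyclic}

Let $t$ be the coordinate on $\P^1$, let $B_d=\Sym^d\Gm$, and let $a:\Gm^d\to B_d$ be the quotient map. Let $\kappa\in\DM(\Gm)$ be the anti-invariant part of the direct image of $\one$ under squaring, so that $h_c(\Gm,\kappa)=0$. Let $\kappa_d$ be its pullback under the product map $B_d\to\Gm$. For a sheaf $F$, put $F^{(d)}=(a_*F^{\boxtimes d})^{S_d}$. If $F$ is an irreducible local system, so is $F^{(d)}$ on the locus of reduced divisors.

\begin{definition}
An irreducible local system \emph{occurs} in $f:Y\to B_d$ if, over a dense open subset of $B_d$, it is a Jordan--H\"older factor of some $R^jf_!\Lambda$.
\end{definition}

\begin{proposition}\label{prop:acyclic}
Let $S\subset\P^1$ be finite, with $\infty\in S$ and $0\notin S$, and put $C=\P^1-S$. Let $w:W\to C$ be smooth and projective, and let $\cE$ be an irreducible summand of $R^iw_*\Lambda$. Then there are an integer $d\ge1$, a smooth variety $Y$ and a projective morphism $f:Y\to B_d$ such that $\cE^{(d)}$ occurs in $f$ and
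$$h_c(Y,f^*\kappa_d)=0 .$$
\end{proposition}

\subsection{Construction of the families}

Let $n$ be the rank of $\cE$, let $\n$ be the divisor $3nS$, and let $G=\GL_n(\O_\n)$. Take $d\ge n\deg\n$. Let $Q$ be the scheme of subsheaves $\iota:E\hookrightarrow\O_{\P^1}^n$ whose quotient has length $d$ and is supported in $\Gm$. The divisor of $\det\iota$ defines a projective morphism $Q\to B_d$.

Let $\cB$ be the stack of pairs $(E,\varphi)$, where $E$ is a bundle of rank $n$ and degree $-d$ with $E^\vee$ globally generated, and $\varphi:E|_\n\to\O_\n^n$ is any $\O_\n$-linear map. Define
$$\rho:G\times Q\to\cB,\qquad (g,\iota)\mapsto(E,\,g\circ\iota|_\n).$$

\begin{lemma}\label{lem:smooth}
The morphism $\rho$ is smooth.
\end{lemma}

\begin{proof}
As $H^1(E^\vee)=0$, source and target are smooth over the stack of bundles $E$. So we may fix $E$. Let $\mathcal C$ be the torsion sheaf in the sequence
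$$0\to\mathcal{E}nd(\O^n)\xrightarrow{\ \circ\iota\ }\mathcal{H}om(E,\O^n)\to\mathcal C\to0 .$$
Since $H^1(\O)=0$, the space $\Hom(E,\O^n)$ maps onto $H^0(\mathcal C)$, hence onto $\mathcal C|_\n$. Thus $\Hom(E,\O^n)$ and $\End(\O_\n^n)\circ\iota$ span $\Hom(E|_\n,\O^n_\n)$. This says that the differential is surjective.
\end{proof}

Adding a basis of $H^0(E^\vee)$ presents $\cB$ as $[R/\GL_{n+d}]$ with $R$ a variety. By a \emph{$\cB$-variety} we mean $Z=[\tilde Z/\GL_{n+d}]$, where $\tilde Z$ is an invariant locally closed subvariety of $R\times\P^N$ for a linear action on $\P^N$. It is \emph{projective} if $\tilde Z$ is closed. Any variety mapping to $\cB$ is a $\cB$-variety. For $g\in G$ put
$$Y_{Z,g}=Z\times_{\cB}(\{g\}\times Q)\longrightarrow B_d .$$

\begin{lemma}\label{lem:vanish}
For all $Z$ and $g$, we have $h_c(Y_{Z,g},\kappa_d)=0$.
\end{lemma}

\begin{proof}
By localization we may work over the stratum of $Q$ on which $E\cong\bigoplus\O(-e_j)$, with $e_1\ge\dots\ge e_n$. Note that $e_1\ge\deg\n$. The variety $H$ of matrices $\iota\in\Hom(E,\O^n)$ that are invertible at $0$ and $\infty$ is an $\Aut(E)$-torsor over this stratum. On $H$, the motive $\kappa_d$ is the pullback of $\kappa$ by $s=\pm\det\iota(0)/\det\iota(\infty)$.

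The first column of $\iota$ lies in $H^0(\O(e_1))^n$. Write this space as $V_1\oplus V_2$, where $V_2$ consists of the sections vanishing at $0$, and the sections in $V_1$ vanish on $\n$. Let $\Gm$ act on $H$ by scaling $V_1$. This fixes $\iota|_\n$ and multiplies $s$ by the scalar. The map $H\to\cB$ depends only on $\iota|_\n$, so the action lifts to $Y_{Z,g}\times_QH$. That scheme is therefore a product $\Gm\times\{s=1\}$, with $s$ the first projection. Its $\kappa_d$-twisted motive vanishes by the K\"unneth formula.

It remains to descend along the torsor. Dividing by a Borel subgroup of $\Aut(E)$ factors it into affine bundles, $\Gm$-torsors and projective bundles. Vanishing of $h_c$ descends along affine and projective bundles. For a $\Gm$-torsor, vanishing upstairs means that the first Chern class acts invertibly on $h_c$ downstairs. As that class is nilpotent, $h_c$ vanishes downstairs.
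\end{proof}

\subsection{A trace formula}

In this subsection we work over a finite field $\F_q$ over which the points of $S$ are rational, and we identify $\overline\Q_\ell$ with $\C$. Let $\cE$ be a tame, geometrically irreducible lisse $\overline\Q_\ell$-sheaf of rank $n$ on $C$, with determinant of finite order. By \cite[VI.9, VII.6]{Laf}, it is pure of weight $0$ and corresponds to a cuspidal representation $\pi$ of $\GL_n$. For a reduced divisor $\Delta$ of degree $d$ on $C$, let $\alpha(\Delta)$ be the trace of Frobenius on $\cE^{(d)}$ at $\Delta$.

Laumon's sheaf $\cL_\cE$ lives on the stack of torsion sheaves of length $d$ on $C$. It is the $S_d$-invariant part of the direct image of $\cE^{\boxtimes d}$ from the stack of torsion sheaves with a full flag \cite{Lau}. Let $\lambda$ be its trace function.

Let $\mathcal H$ be the $L^2$-space of the groupoid of rank $n$ bundles on $\P^1_{\F_q}$ trivialized over $\n$. Consider the Hecke operators
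$$T_\Delta u(E)=\sum_{E'\subset E}u(E'),\qquad \Theta u(E)=\sum_{E''\supset E}\lambda(E''/E)\,u(E''),$$
where $E/E'$ has divisor $\Delta$, and $E''/E$ has length $d$ and support in $C$. For $g\in G(\F_q)$, put $x_g=(\O^n,g)$ and $\delta_g(x)=\#\operatorname{Isom}(x,x_g)$. Then $\langle u,\delta_g\rangle=u(x_g)$.

\begin{lemma}\label{lem:trace}
There is a $d_0$, depending only on $n$ and $\#S$, with the following property. For $d>d_0$ there is a function $K$ on $G(\F_q)^2$ such that
$$(T_\Delta\Theta\,\delta_{g'})(x_g)=\alpha(\Delta)\,K(g,g')\quad\text{for all }\Delta .$$
If $\alpha$ is not identically zero, then $K(g,g)\neq0$ for all $g$.
\end{lemma}

\begin{proof}
By the spectral decomposition \cite[Chapter VI]{MW} and \cite[VI.9]{Laf}, $\mathcal H$ is a direct integral of spaces on which the Hecke operators away from $S$ act through a semisimple Weil sheaf $\sigma$ of rank $n$ on $C$. With the usual normalization, $T_\Delta$ acts by $q^{d(n-1)/2}$ times the trace of Frobenius on $\sigma^{(d)}$ at $\Delta$. The operator $\Theta$ acts by $q^{d(n-1)/2}$ times the coefficient of $z^d$ in $L(C,\cE\otimes\sigma^\vee,z)$; this is a local computation, see \cite[Section 3]{Lau} and \cite[Section 10]{FGV}.

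The irreducible summands of $\sigma$ come from cuspidal representations having a vector of principal level $\n$. By the local functional equation \cite{GJ}, their conductors are bounded in terms of $n$. The Grothendieck--Ogg--Shafarevich formula then gives $\dim H^1_c(C_{\overline\F_q},\cE\otimes\sigma^\vee)\le d_0$, with $d_0$ depending only on $n$ and $\#S$.

Let $d>d_0$. If $\sigma$ is not geometrically isomorphic to $\cE$, the $L$-function is a polynomial of degree at most $d_0$, and $\Theta$ acts by zero. Otherwise $\sigma$ is a constant twist of $\cE$, and the twist cancels in $T_\Delta\Theta$. Write $L(C,\mathcal{E}nd\,\cE,z)=P_1(z)/(1-qz)$. The coefficient of $z^d$ is $q^dP_1(1/q)$, which is nonzero because $H^1_c$ has weights at most $1$ \cite{De80}. Hence
$$T_\Delta\Theta=c\,\alpha(\Delta)\,\Pi ,$$
where $c\ne0$ and the orthogonal projector $\Pi$ are independent of $\Delta$. Put $K(g,g')=c\,\langle\Pi\delta_{g'},\delta_g\rangle$.

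For the last claim we need a form $\phi\in\pi$ of level $\n$ that is nonzero at some $x_g$. Use the additive character defined by $dt$. The essential Whittaker functions of \cite{JPSS} are nonzero at $1$, and have level at most $n$ because $\cE$ is tame. Take these at the finite places. At $\infty$, where $dt$ has a double pole, conjugate the essential function by $\operatorname{diag}(t^{-2},t^{-4},\dots,t^{-2n})$. This raises its level by at most $2(n-1)$. The resulting form $\phi$ has nonzero Whittaker coefficient at $1$, so it is nonzero at an upper unipotent adelic matrix. As $H^1(\P^1,\O)=0$, such a matrix defines a trivial bundle, so $\phi(x_g)\neq0$ for some $g$.

The restriction $\phi_0$ of $\phi$ to bundles of degree $0$ lies in $\mathcal H$. Since $T_\Delta\Theta$ preserves degrees, $T_\Delta\Theta\phi_0=c\,\alpha(\Delta)\phi_0$. If $\alpha\ne0$, then $\Pi\phi_0=\phi_0$, so $\Pi\delta_g\neq0$ and $K(g,g)\ne0$. Finally, $G(\F_q)$ commutes with the Hecke operators and permutes the $x_g$ transitively.
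\end{proof}

\subsection{Proof of Proposition \ref{prop:acyclic}}

We return to $\C$, and take $d>d_0$ with $d\ge n\deg\n$.

\begin{lemma}\label{lem:occur}
There is a $\cB$-variety $Z$ such that $\cE^{(d)}$ occurs in $Y_{Z,g}$ for general $g\in G$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree at most $3$ on the vector space $\operatorname{Mat}_n(\O_\n)$. For $P\in\mathcal P$, let $Z_P$ parametrize
\begin{itemize}
\item an element $g'\in G$ and a square root of $P(g')$;
\item points $y_1,\dots,y_d\in W$;
\item a chain $E=E_0\subset\dots\subset E_d=\O^n$, with $E_j/E_{j-1}$ of length one and supported at $w(y_j)$.
\end{itemize}
Map $Z_P$ to $\cB$ by $(E,g'\circ\iota'|_\n)$, where $\iota'$ is the inclusion of $E$ in $\O^n$. The $Y_{Z_P,g}$ form a family over $T\times B_d$, with $T=G\times\mathcal P$. Let $\cR^j$ be its $\ell$-adic cohomology sheaves with compact support. We show that $\cE^{(d)}$ occurs for general $\tau=(g,P)\in T$.

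\emph{Reduction modulo $p$.} Spread everything out over a subring $A\subset\C$ smooth over $\Z[1/2\ell]$. After localizing $A$, there are a fiberwise dense open $T^0\subset T_A$ and an open $O\subset T^0\times B_d$ with the following properties. The points of $O$ are reduced divisors on $C$, the $\cR^j$ are lisse on $O$, and $O$ is the complement of a relative normal crossing divisor in a smooth proper $T^0$-scheme with nonempty fibers. Replace $A$ by its strict henselization at a closed point, embedded in $\C$.

We now apply Abhyankar's lemma and the surjectivity of specialization for tame fundamental groups \cite[XIII]{SGA1}. They show that $\cE$ extends over $C_A$ with tame irreducible special fiber. They also show that the multiplicity of $\cE^{(d)}$ in $\cR^j|_{O_\tau}$ is the same for all geometric points $\tau$ of $T^0$. So it suffices to find one $\tau$ in characteristic $p$. Frobenius permutes the finitely many constituents of $R^iw_*\overline\Q_\ell$. Hence the special fiber of $\cE$ descends to a finite field, and after a constant twist its determinant has finite order.

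\emph{Traces.} Forget the square root, the points $y_j$ and the intermediate terms of the chain. Over $\overline\F_p$, the direct image of the constant sheaf under this map has a shift of $\cL_\cE(\O^n/E)\otimes\kappa(P(g'))$ as a summand. Take compactly supported cohomology with this coefficient, and let $\cR$ be the alternating sum of the resulting sheaves on $O_\tau$. Every geometric constituent of $\cR$ is a constituent of some $\cR^j$. By Lemma \ref{lem:trace}, the trace of Frobenius on $\cR$ at $\Delta\in O_\tau(\F_q)$ is
\begin{equation}\label{eq:trace}
\alpha(\Delta)\,\beta(\tau),\qquad \beta(g,P)=\sum_{g'\in G(\F_q)}K(g,g')\,\epsilon(P(g')),
\end{equation}
where $\epsilon$ is the quadratic character of $\F_q$.

Let $q$ be large. The traces of $\cE$ are bounded by $n$, and their mean square on $C(\F_q)$ tends to $1$ \cite{De80}. Hence $\alpha(x_1+\dots+x_d)\neq0$ for a proportion of the tuples in $C(\F_q)^d$ that is bounded away from zero.

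Now fix $g$ and choose $P$ uniformly at random. Any four of the variables $\epsilon(P(g'))$ are independent, since cubics interpolate at four points. Each is symmetric, with variance $1-1/q$. With $v=\sum_{g'}|K(g,g')|^2>0$, we get
$$\mathbb E|\beta|^2=(1-1/q)v,\qquad\mathbb E|\beta|^4\le3v^2 .$$
By Cauchy--Schwarz, $\beta\ne0$ with probability at least $(1-1/q)^2/3$. A proper closed subset contains a proportion of the points that tends to $0$. So there is $(\tau,\Delta)\in O(\F_q)$ at which \eqref{eq:trace} is nonzero, and $\cR\neq0$ for this $\tau$.

Formula \eqref{eq:trace} holds over every finite extension of $\F_q$. Hence $\cR\boxtimes\cE^{(d)}$ and $\cE^{(d)}\boxtimes\cR$ have the same traces on $O_\tau\times O_\tau$. By Chebotarev's theorem they are equal as virtual Weil sheaves. External product with the geometrically irreducible sheaf $\cE^{(d)}$ takes distinct irreducible sheaves to distinct irreducible sheaves. Comparing constituents, we see that $\cE^{(d)}$ is a geometric constituent of $\cR$.
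\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acyclic}]
Take $Z$ as in Lemma \ref{lem:occur}. An equivariant resolution of its closure is a smooth projective $\cB$-variety sharing a dense open substack with $Z$. Use the localization sequences and induct on the dimension. We obtain finitely many smooth projective $\cB$-varieties $Z_i$ such that, for every $g$, whatever occurs in $Y_{Z,g}$ occurs in some $Y_{Z_i,g}$.

Each $Y_{Z_i,g}$ is projective over $B_d$. For general $g$ they are all smooth, by Lemma \ref{lem:smooth} and generic smoothness. The local system $\cE^{(d)}$ occurs in one of them, and Lemma \ref{lem:vanish} gives the vanishing.
\end{proof}

\section{Kimura's relation}\label{sec:kimura}

We use Bondarko's weight complex functor from $\DM(\C)$ to the bounded homotopy category of Chow motives \cite{Bo}. It is conservative. The weight spectral sequence of any cohomological functor has an $E_2$-page computed from the weight complex. For the realization in mixed Hodge structures \cite{Hu}, it degenerates at $E_2$. The next lemma is essentially due to Wildeshaus \cite{Wi}.

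\begin{lemma}\label{lem:min}
Let $\cA$ be a full category of finite-dimensional Chow motives, closed under sums and summands, which is semisimple modulo homological equivalence. Let $K$ lie in the thick subcategory generated by $\cA$. Then the weight complex of $K$ is represented by a complex $P^\bullet$ in $\cA$ with homologically trivial differentials. The realizations of the $P^i[-i]$ are the graded pieces of that of $K$. In particular, $K=0$ if its realization is zero.
\end{lemma}

\begin{proof}
Start with any representative in $\cA$, and suppose that $\partial:P^i\to P^{i+1}$ is not homologically trivial. By semisimplicity, some composite $s\partial$ is a nonzero idempotent in cohomology. By nilpotence, it lifts to an idempotent of $P^i$, and $\partial$ has a left inverse on its image $P$. So the contractible complex $P\to P$ splits off. This lowers the total Betti number, so the process ends. The other claims follow from the facts recalled above.
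\end{proof}

For the rest of this section we assume (D). Then homological motives form a semisimple abelian category \cite{Ja}. Let $\cT$ be the thick subcategory generated by all finite-dimensional Chow motives. It is closed under tensor products, and Lemma \ref{lem:min} applies to it.

By a \emph{smooth motive} over a smooth connected variety $O$, we mean a summand of a sum of objects $p_*\one(r)[2r]$, with $p:T\to O$ smooth and projective. Its total cohomology is a semisimple local system \cite{De71}.

\begin{lemma}\label{lem:split}
Let $\cL$ and $\cG$ be smooth motives over $O$. Suppose that every irreducible summand of the cohomology of $\cL$ appears in that of $\cG$. Then there are a Chow motive $N$ over $\C$ and morphisms $\cL\to\cG\otimes N\to\cL$ whose composite is the identity in cohomology.
\end{lemma}

\begin{proof}
For $p:T\to O$ as above and a smooth compactification $\overline T$, restriction maps the constant motive $h(\overline T)$ to $p_*\one$. Its image in cohomology is the space of monodromy invariants \cite[4.1.1]{De71}. Applying this to $\cL^\vee\otimes\cG$ and $\cG^\vee\otimes\cL$ gives Chow motives $N_1,N_2$ and morphisms
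$$\cL\otimes N_1\to\cG,\qquad\cG\otimes N_2\to\cL$$
which realize all homomorphisms between the two local systems. At a point $b\in O$, their composite gives $c:N_1\otimes N_2\to\cL_b^\vee\otimes\cL_b$. By hypothesis, the image of $c$ in cohomology contains the identity of $\cL_b$.

Since homological motives are semisimple, there is a morphism $z:\one\to N_1\otimes N_2$ with $cz$ homologically equivalent to that identity. Take $N=N_2$ and
$$\cL\xrightarrow{\ 1\otimes z\ }\cL\otimes N_1\otimes N_2\to\cG\otimes N_2\to\cL .$$
The composite is the identity in cohomology at $b$, hence everywhere.
\end{proof}

Given $m$, put $e_k=\frac1{k!}\sum_{\sigma\in S_k}\sgn(\sigma)^{m+1}\sigma$.

\begin{proposition}\label{prop:curve}
Let $W$ be smooth, and let $w:W\to\A^1$ be projective and smooth over $0$. Let $\cF$ be a summand of $w_*\one$ such that
\begin{enumerate}
\item the stalks of $\cF$ at closed points lie in $\cT$;
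\item the realization of $\cF$ is $F[1-m]$, for a sheaf $F$ without nonzero local sections of finite support.
\end{enumerate}
Then $e_k$ vanishes on $h_c(\Gm,\cF\otimes\kappa)^{\otimes k}$ for large $k$.
\end{proposition}

\begin{proof}
Over the regular values of $w$, write $F=\cE_1\oplus\dots\oplus\cE_r$ with the $\cE_j$ irreducible. Let $Y_j\to B_{d_j}$ be given by Proposition \ref{prop:acyclic} for $\cE_j$, and let $k>\sum d_j$. With $W^\circ=w^{-1}(\Gm)$, put
$$\cL=e_k\,a_*\cF^{\boxtimes k}\in\DM(B_k),\qquad f:Y=\coprod_jY_j\times(W^\circ)^{k-d_j}\to B_k,$$
where $f$ is defined by adding divisors. The K\"unneth formula gives
$$h_c(B_k,\cL\otimes\kappa_k)=e_k\,h_c(\Gm,\cF\otimes\kappa)^{\otimes k},\qquad h_c(Y,f^*\kappa_k)=0 .$$
So it suffices to show that $\cL$ is a retract of $f_*\one\otimes N$ for a constant motive $N$.

The sign in $e_k$ cancels the Koszul sign, so $\cL$ realizes to a shift of $F^{(k)}$. Generically, $F^{(k)}$ is the sum, over $k_1+\dots+k_r=k$, of the direct images of $\cE_1^{(k_1)}\boxtimes\dots\boxtimes\cE_r^{(k_r)}$. In each term some $k_j\ge d_j$. That term is then a summand of the direct image of $\cE_j^{(d_j)}\boxtimes F^{\boxtimes(k-d_j)}$, so its constituents occur in $f$. Lemma \ref{lem:split} provides morphisms
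$$\cL\to f_*\one\otimes N\to\cL$$
over a dense open subset of $B_k$. Morphisms between direct images from smooth varieties projective over the base are cycle classes on the fiber products \cite{Jin}. Taking closures of cycles, we extend both morphisms to $B_k$. Let $u$ be the composite.

By (2), the sheaf $F^{(k)}$ has no nonzero local section with nowhere dense support. So $u$ realizes to the identity on all of $B_k$. By (1) and Lemma \ref{lem:min}, the cone of $u$ has zero stalk at every closed point. This cone descends to a countable subfield $k_0$, and every point of the $k_0$-model of $B_k$ lies under a complex point. Extension of the base field is conservative, and so is the family of restrictions to points \cite{CD}. Hence $u$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
We treat $m=2$ first and then $m=3$. For $m=2$ we allow $V$ to have ordinary double points. These are quotient singularities, so the dualizing motive of $V$ is still $\one(m)[2m]$, and $\one$ is a summand of the direct image from a resolution. In both cases
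$$\Hom(h_c(V)^{\otimes k},h(V)^{\otimes k})=\CH_{mk}(V^k\times V^k)_\Lambda ,$$
and the desired relation reads $e_k\circ\can^{\otimes k}=0$.

\emph{A generic twist.} Embed $V$ in $\A^r$ with coordinates $y_j$, over a countable algebraically closed field $k_0$. Let $y$ be a general linear form over $k_0$. Its fibers on $V$ are curves if $m=2$, and surfaces with at most ordinary double points if $m=3$. Choose $\varepsilon,\eta\in\C$ algebraically independent over $k_0$. Put $u_j=1-\varepsilon y_j$, and let $V'\subset V$ be the locus where all $u_j$ are nonzero. The $u_j$ embed $V'$ as a closed subvariety of $\Gm^r$.

Extend $y$ to a projective morphism $\overline V\to\A^1$, such that $V'$ has a normal crossing boundary in $\overline V$. This compactifies all but finitely many fibers of $V'$ with normal crossing boundary. Choose such compactifications for the other fibers too, after normalizing them if $m=2$. Along any boundary divisor in these finitely many varieties, some $u_j$ has nonzero order, because $V'$ is closed in $\Gm^r$. So we can choose a monomial $v$ in the $u_j$ and an integer $\nu$ such that $\nu$ divides the order of $v$ along none of these divisors. Let $L\in\DM(V')$ be the rank one motive attached to the cover $z^\nu=v$ and a faithful character of $\mu_\nu$.

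For each of these open immersions $j$ we have $j_!L\cong j_*L$. Indeed, \'etale locally, extract $\nu$-th roots of the boundary coordinates. On this cover the restriction of $j_*\one$ to a boundary stratum is a sum of Tate motives on which the inertia group acts trivially, whereas $L$ belongs to a nontrivial character of inertia.

Let $\pi:W\to\overline V$ be a resolution of the normalization of $\overline V$ in the cover, chosen over $\overline{k_0(\varepsilon)}$. As $L$ is a summand of $j^*\pi_*\one$, the isomorphism $j_!L\to j_*L$ factors through $\pi_*\one$. Put $t=1-\eta y$ and $w=t\circ\pi$. Then $\cF=t_!L$ is a summand of $w_*\one$. Moreover $w$ is smooth over $0$, because $\eta$ is transcendental over $k_0(\varepsilon)$.

\emph{The hypotheses of Proposition \ref{prop:curve}.} The stalks of $\cF$ are the motives $h_c(V'_s,L)$ of the fibers. For $m=2$ they are built from curves and points, so they lie in $\cT$. Their cohomology is in degree $1$, since each component of $V'_s$ is affine and $L$ is nontrivial on it.

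For $m=3$, the map $\can$ is an isomorphism on $h_c(V'_s,L)$. The argument just given shows that this is a Chow motive. The case $m=2$, applied to the cover of $V'_s$, shows that an exterior power kills it. Its cohomology is in degree $2$ by Artin vanishing and duality.

In both cases $L[m]$ realizes to a perverse sheaf and $t$ is affine. So $F[1]$ lies in nonnegative perverse degrees, which means that $F$ has no sections of finite support. Therefore $e_k$ vanishes on $h_c(V'-\{t=0\},L\otimes t^*\kappa)^{\otimes k}$ for some $k$.

\emph{Specialization.} Let $V''$ be the \'etale cover $z^\nu=v$, $z'^2=t$ of $V'-\{t=0\}$. Let $A=\mu_\nu\times\mu_2$ be its group, and let $\chi$ be the character of $A^k$ whose projector cuts out $(L\otimes t^*\kappa)^{\boxtimes k}$. We have shown that
$$\sum_{\sigma\in S_k}\sum_{\gamma\in A^k}\sgn(\sigma)^{m+1}\chi(\gamma)^{-1}[\Gamma_{\gamma\sigma}]=0\quad\text{in }\CH_{mk}(V''^k\times V''^k)_\Lambda .$$
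Rational Chow groups inject under field extension, so this holds over $k_0(\varepsilon,\eta)$. As $\varepsilon$ and $\eta$ vary, the $V''$ form a family \'etale over $V\times\A^2$. Its fiber at the origin is $V\times A$. Specialize $\eta$ and then $\varepsilon$ to zero \cite[20.3]{Fu}; the graphs specialize to graphs. On the component $(V\times\{1\})^{2k}$ only the terms with $\gamma=1$ remain. This is the desired relation.
\end{proof}

\section{The log Bloch conjecture}\label{sec:bloch}

For a semiabelian variety $J$, let $M_1(J)$ be the summand of $M(J)$ which realizes to $H_1(J)$. It satisfies $\Hom(\one,M_1(J))=J(\C)_\Q$ \cite{AEH}. Let $\cA_1$ be the category of sums of the motives $\one(j)[2j]$ and $M_1(J)(j)[2j]$, with $J$ an abelian variety and $j\in\Z$. It satisfies the hypotheses of Lemma \ref{lem:min} unconditionally. Let $\cT_1$ be the thick subcategory it generates. It is closed under duals and contains $M_1(J)$ for all semiabelian $J$.

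If $X$ is smooth and projective of dimension at most three and $\CH_0(X)^0\cong\Alb(X)$, then its motive lies in $\cA_1$. See \cite{KMP} for surfaces and \cite{GG} for threefolds.

\subsection{Uniruled threefolds}\label{sec:uniruled}

\begin{lemma}\label{lem:boundary}
Under the hypothesis of Conjecture \ref{conj}, the motives of all strata of $D$ lie in $\cA_1$. Hence the cones of $h_c(U)\to h(X)$ and $h(X)\to h(U)$ lie in $\cT_1$.
\end{lemma}

\begin{proof}
For a component $D_i$ of $D$ we have an exact sequence
$$H^0(K_X+D_i)\to H^0(K_{D_i})\to H^1(K_X).$$
The first term is zero by hypothesis. The last has dimension $h^0(\Omega_X^2)=0$. So Theorem \ref{thm:OAI} applies to $D_i$. The remaining strata are curves and points.
\end{proof}

\begin{lemma}\label{lem:criterion}
Conjecture \ref{conj} holds for $U$ if $M(U)\in\cT_1$.
\end{lemma}

\begin{proof}
Let $K\in\cT_1$ be the fiber of $M(U)\to\one\oplus M_1(\Alb(U))$. Its cohomology $H^n(K)$ is $0$ for $n\le1$ and $H^n(U)$ for $n\ge2$. As $F^nH^n(U)=H^0(\Omega^n_X(\log D))$, we have $F^nH^n(K)=0$ for all $n$.

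Take $P^\bullet$ as in Lemma \ref{lem:min}. A summand $\one(j)[n]$ of $P^i[-i]$ contributes the Hodge type $(j,j)$ to $H^n(K)$. So $n>j$, and $\Hom(\one,\one(j)[n])=0$. A nonzero summand $M_1(J)(j)[n-1]$ contributes the type $(j+1,j)$, so $n>j+1$. The maps from $\one$ to it form a summand of the motivic cohomology group $H^{n+1}(C,\Q(j+1))$ of a smooth projective curve $C$. This group vanishes, because the degree exceeds the weight by more than $\dim C$.

The weight spectral sequence now gives $\Hom(\one,K)=0$. So the kernel of $h_0(U)^0\to\Alb(U)$ is torsion, and it is zero by Theorem \ref{thm:SS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $\CH_0(X)^0\cong\Alb(X)$, then $h(X)\in\cA_1$, and Lemmas \ref{lem:boundary} and \ref{lem:criterion} apply. Conversely, suppose that $h_0(U)^0\cong\Alb(U)$. Then $h_0(U)$ is generated by any smooth curve $C\subset U$ for which $\Alb(C)\to\Alb(U)$ is onto. So is its quotient $\CH_0(X)$, and Roitman's theorem \cite{Ro} gives $\CH_0(X)^0\cong\Alb(X)$.

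Now let $X$ be uniruled. A smooth projective model $Z$ of its maximal rationally connected quotient has dimension at most two and no $2$-forms. Since $\CH_0(X)_\Q\cong\CH_0(Z)_\Q$, Theorems \ref{thm:OAI} and \ref{thm:SS} give $\CH_0(X)^0\cong\Alb(X)$. Finally, $\kappa(X,D)=-\infty$ implies $\kappa(X)=-\infty$, and such a threefold is uniruled by the minimal model theory of Mori and Miyaoka.
\end{proof}

\subsection{Affine threefolds}

\begin{proposition}\label{prop:phantom}
Assume {\rm(D)}. Let $U$ be affine and satisfy the hypothesis of Conjecture \ref{conj}. If $h(U)=K\oplus N$, where $K\in\cT_1$ and $N$ has zero realization, then $N=0$.
\end{proposition}

\begin{proof}
By duality, $h_c(U)=K'\oplus N'$ with the same properties. Let $c:N'\to N$ be the component of $\can$. Its cone lies in $\cT_1$ by Lemma \ref{lem:boundary}, and has zero realization. So $c$ is an isomorphism, by Lemma \ref{lem:min}.

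For $m=3$ the element $e_k$ is the symmetrizer. Theorem \ref{thm:K} gives $e_k\circ c^{\otimes k}=0$, so $e_k=0$ on $N^{\otimes k}$. The partial trace of $e_k$ over the last factor is
$$\frac{\dim N+k-1}{k}\,e_{k-1}.$$
Here $\dim N$ is the trace of the identity. It equals the Euler characteristic of the realization, which is $0$. By descending induction $e_1=0$, that is, $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Log forms inject into the cohomology of $U$, so the hypothesis of Conjecture \ref{conj} holds. A point of $U$ gives $h(U)=\one\oplus N$, where $N$ has zero realization. Proposition \ref{prop:phantom} gives $N=0$, and Lemma \ref{lem:criterion} gives $h_0(U)=\Z$.

(2) The weight complex of $h(U)$ has $h(X)$ in degree $0$ and objects of $\cA_1$ in negative degrees. The proof of Lemma \ref{lem:min} needs only the source of each differential to be finite-dimensional. So we obtain a representative $P^\bullet$ with homologically trivial differentials. Here $P^0$ is a summand of $h(X)$ with complement in $\cA_1$. For $i>0$, the motive $P^{-i}\in\cA_1$ realizes to $\bigoplus_n\Gr^W_{n+i}H^n(U)$.

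Since $F^2H^2(U)=F^3H^3(U)=0$, the weights of $H^2(U)$ are at most $2$ and those of $H^3(U)$ are at most $4$. Weight $4$ is excluded by assumption, and $H^n(U)=0$ for $n>3$. Hence $P^{-i}=0$ for $i\ge2$, and $P^{-1}$ is a sum of copies of $\one(-1)[-2]$.

We have $h^{2,0}(X)=h^{3,0}(X)=0$. By the Hodge conjecture, $P^0$ is homologically isomorphic to an object $A$ of $\cA_1$. By nilpotence, $P^0=A\oplus N$ where $N$ has zero realization. A homologically trivial projector kills $\CH^1(X)_\Q$, because it acts trivially on the N\'eron--Severi group and on the Picard variety. So $\Hom(P^{-1},N)=0$.

The weight spectral sequence for $\Hom(h(U),N)$ has only two columns at $E_2$. Hence the projection $P^0\to N$ extends to $h(U)$. Thus $h(U)=K\oplus N$, and $K\in\cT_1$ by Lemma \ref{lem:boundary}. Proposition \ref{prop:phantom} and Lemma \ref{lem:criterion} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:serre}]
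If $U$ is uniruled, then $h(U)\in\cT_1$ by the proof of Theorem \ref{thm:A}, so $h(U)=\one$ by Lemma \ref{lem:min}. Under (D), the same holds by Theorem \ref{thm:B}. In both cases $\CH^i(U)$ is torsion for $i>0$, and $h_0(U)=\Z$.

The group $\CH^3(U)$ is divisible and is a quotient of $h_0(U)$, so it vanishes. The $n$-torsion of $\CH^1(U)$ is a quotient of $H^1(U,\Z/n)=0$. The $n$-torsion of $\CH^2(U)$ is a subquotient of $H^3(U,\Z/n)=0$ \cite{MS}. So $\CH^i(U)=0$ for all $i>0$. Vector bundles on a smooth complex affine threefold are determined by their rank and Chern classes \cite{AF}, so they are all trivial.
\end{proof}

\end{document}
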